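\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\oo{\infty}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\m{\boldsymbol{m}}
\def\h{\boldsymbol{h}}
\def\ep{\varepsilon}
\newcommand{\up}{\operatorname{up}}

\title[Matuszewska indices of monotone weights]{A short proof of the characterization of the Matuszewska indices of weight functions and weight sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl gave twelve equivalent forms of an upper bound for the upper Matuszewska index of a nondecreasing weight, and ten of a lower bound for the lower index. We obtain both theorems in their full generality, and their versions for sequences, from one elementary lemma: a power times a monotone function decays like a power as soon as it drops by a fixed factor somewhere within a bounded ratio of every point. The integral and series conditions supply such drops by the pigeonhole principle. No result from the theory of regular variation is used.
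\end{abstract}

\maketitle

\section{Introduction}

The properties of a class of ultradifferentiable or ultraholomorphic functions depend on growth conditions for the weight defining it. A typical one is strong nonquasianalyticity,
$$\int_1^\oo\frac{\sigma(yt)}{t^2}\,dt\le C\sigma(y)+C,\qquad y>0.$$
For weight functions, R.~Meise and B.~A.~Taylor \cite[Prop.~1.3]{MT} showed that it amounts to the inequality $\limsup_{t\to\oo}\sigma(Kt)/\sigma(t)<K$ for some $K>1$. Equivalences of this kind go back to N.~K.~Bari and S.~B.~Stechkin \cite[Lemmas 2 and 3]{BS}. They were developed for O-regularly varying functions by S.~Aljan\v{c}i\'c and D.~Arandjelovi\'c \cite{AA}, see also \cite[Ch.~2]{BGT}, and related estimates for sums were studied by L.~Leindler \cite{Le}.

We are concerned with the main theorems of J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl \cite[Th.~2.11 and Th.~2.16]{JSS}. For any nondecreasing $\sigma$ tending to infinity, they express the inequalities $\alpha(\sigma)<\alpha$ and $\beta(\sigma)>\beta$ for the Matuszewska indices by means of integrals, series, quotients, almost monotonicity and concavity. The proofs in \cite{JSS} are two cycles, of twelve and ten implications. They contain four separate arguments extracting pointwise information from an integral or a sum, four comparisons between sums and integrals of the weight, and two iterations of a quotient condition. They also rely on the representations of the indices in \cite[Sect.~2.1 and 2.2]{BGT}.

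We show that a single iteration does all this work. A quotient condition $f(Kx)\le\theta f(x)$, with $\theta<1$, has to be iterated in any case, and the iteration is no harder when $K$ is allowed to depend on $x$ within a bounded range. In this weaker form, read forwards or backwards, the condition is immediate from each of the integral and series conditions. So we need no repeated integration and no passage between sums and integrals of the weight. We also dispense with the familiar shortcut of integrating the differential inequality $F\le-CxF'$ for $F(x)=\int_x^\oo f(t)\,dt/t$. That method gives better exponents, but it requires a return from $F$ to $f$ and a separate discrete version, and it leaves the quotient conditions still to be treated.

Iteration with steps of variable length is not a new idea. It is a classical device for proving exponential stability of linear evolution equations, see Ju.~L.~Daleckii and M.~G.~Krein \cite[Ch.~III]{DK}. In the variable $\log t$, the two integral conditions below are scalar forms of the stability conditions of R.~Datko \cite{Da} and E.~A.~Barbashin; see \cite{St} for both. Our contribution is a version of this device covering both directions, both kinds of monotonicity, and real as well as integer variables, together with the reduction to it of the theorems in \cite{JSS}.

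The second section contains the lemma, its consequence for a general function $f$ (Proposition~\ref{prop}), and the two main theorems, which correspond to $f(t)=\sigma(t)/t^\alpha$ and $f(t)=t^\beta/\sigma(t)$. In the third section the same proposition yields the results for weight sequences \cite[Th.~3.11 and Th.~3.16]{JSS}. None of the cited results is used in the proofs.

\section{Weight functions and power decay}

\subsection{Indices and almost monotonicity}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$; the letters $k,p,q$ always denote integers. A positive function or sequence $g$ is \emph{almost decreasing} if there is $M$ such that $g(y)\le Mg(x)$ whenever $x\le y$, and \emph{almost increasing} if $1/g$ is almost decreasing. For nonnegative functions, $\sigma\sim\kappa$ means that $\sigma\le C\kappa+C$ and $\kappa\le C\sigma+C$ for some $C$.

For a function $f$ which is positive near infinity, put $f^{\up}(\lambda):=\limsup_{x\to\oo}f(\lambda x)/f(x)$. Its \emph{Matuszewska indices} are
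\begin{align*}
\alpha(f)&:=\inf\Big\{s\in\R:\ \exists C>0\ \forall\Lambda>1,\ \limsup_{x\to\oo}\sup_{1\le\lambda\le\Lambda}\frac{f(\lambda x)}{\lambda^sf(x)}\le C\Big\},\\
\beta(f)&:=\sup\Big\{s\in\R:\ \exists c>0\ \forall\Lambda>1,\ \liminf_{x\to\oo}\inf_{1\le\lambda\le\Lambda}\frac{f(\lambda x)}{\lambda^sf(x)}\ge c\Big\},
\end{align*}
with $\inf\emptyset=\oo$ and $\sup\emptyset=-\oo$. Directly from these formulas, $\alpha(t^rf)=r+\alpha(f)$ and $\alpha(1/f)=-\beta(f)$. For nondecreasing $\sigma$, the index $\gamma(\sigma)$ is the supremum of the $\gamma>0$ such that $\sigma^{\up}(K^\gamma)<K$ for some $K>1$, and it is $0$ if there are none.

\subsection{Descents}

In this subsection $b>0$ and
\begin{equation}\label{eq:f}
f(t)=t^r\varphi(t),\qquad\text{where $r\in\R$ and $\varphi:[b,\oo)\to(0,\oo)$ is monotone.}
\end{equation}
The function $\varphi$ may be nondecreasing or nonincreasing, and need not be continuous. We say that $f$ has \emph{power decay} if $t^\delta f(t)$ is almost decreasing for some $\delta>0$, that is,
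\begin{equation}\label{eq:decay}
\frac{f(y)}{f(x)}\le M\Big(\frac xy\Big)^{\delta},\qquad b\le x\le y.
\end{equation}
In that case $f$ is bounded, and $\delta$ may be decreased at will. Since $f$ and $1/f$ are bounded on compact intervals, it is enough to have \eqref{eq:decay} for large $x$. Thus a change of $b$ affects only $M$.

Given $L>1$ and $0<\theta<1$, an \emph{$(L,\theta)$-descent} is an interval $[u,w]\subset[b,\oo)$ such that
$$u<w\le Lu\qquad\text{and}\qquad f(w)\le\theta f(u).$$

\begin{lemma}\label{lem}
Fix $L$ and $\theta$. If every large $x$ is the left end of an $(L,\theta)$-descent, or if every large $x$ is the right end of one, then $f$ has power decay. It suffices to assume this for large integers $x$, provided the descents have integer ends.
\end{lemma}

\begin{proof}
Define $\delta>0$ by $L^\delta\theta=1$, and put $g(t):=t^\delta f(t)$ and $M:=L^{|r+\delta|}$. On a descent $[u,w]$ we have $g(w)\le g(u)$. Moreover, $\varphi$ stays between its values at the two ends, and $t^{r+\delta}$ varies by a factor at most $M$. Hence
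$$M^{-1}g(w)\le g(v)\le Mg(u),\qquad u\le v\le w.$$
Let $x<y$ be large. Only finitely many descents can be laid end to end inside $[x,y]$, because $f$ and $1/f$ are bounded there. In the first case, start at $x$ and lay descents to the right until one of them, $[u,w]$, contains $y$. Then $g(y)\le Mg(u)\le Mg(x)$. In the second case, start at $y$ and lay descents to the left until one of them, $[u,w]$, contains $x$. Then $g(y)\le g(w)\le Mg(x)$. This proves \eqref{eq:decay}.

The integer version follows by rounding. In the first case, for large real $x$ choose $p\in\{\lfloor x\rfloor,\lceil x\rceil\}$ with $\varphi(p)\le\varphi(x)$, and a descent $[p,q]$. Then $x<p+1\le q\le2Lx$ and $f(q)\le\theta(p/x)^rf(x)$. Since $p/x\to1$, the interval $[x,q]$ is a $(2L,\sqrt\theta)$-descent for large $x$. In the second case choose $p$ with $\varphi(p)\ge\varphi(x)$ instead, and a descent $[q,p]$. Then $q<x\le 2Lq$ and $f(x)\le\theta(x/p)^rf(q)$, so $[q,x]$ is a $(2L,\sqrt\theta)$-descent for large $x$.
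\end{proof}

\begin{proposition}\label{prop}
For $f$ as in \eqref{eq:f}, these conditions are equivalent:
\begin{enumerate}[(D1)]
\item $f$ has power decay,
\item $\alpha(f)<0$,
\item $f^{\up}(\lambda)\to0$ as $\lambda\to\oo$,
\item $f^{\up}(K)<1$ for some $K>1$,
\item for each $\theta\in(0,1)$ there is $k\ge2$ with $f(kp)\le\theta f(p)$ for all $p\ge b$,
\item $\limsup_{p\to\oo}f(kp)/f(p)<1$ for some $k\ge2$,
\item $\displaystyle\int_x^\oo\frac{f(t)}{f(x)}\,\frac{dt}t$ is bounded for $x\ge b$,
\item $\displaystyle\int_b^x\frac{f(x)}{f(t)}\,\frac{dt}t$ is bounded for $x\ge b$,
\item $\displaystyle\sum_{k\ge p}\frac{f(k)}{f(p)}\,\frac1k$ is bounded for $p\ge b$,
\item $\displaystyle\sum_{b\le k\le p}\frac{f(p)}{f(k)}\,\frac1k$ is bounded for $p\ge b$.
\end{enumerate}
In particular, none of them depends on the choice of $b$.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:decay} gives $\alpha(f)\le-\delta$. By the definition of the index, (D2) gives $f^{\up}(\lambda)\le C\lambda^s$ for some $s<0$ and all $\lambda>1$. So (D1) $\Rightarrow$ (D2) $\Rightarrow$ (D3) $\Rightarrow$ (D4). Taking $Mk^{-\delta}\le\theta$, we get (D1) $\Rightarrow$ (D5) $\Rightarrow$ (D6). Also, \eqref{eq:decay} with $\delta\le1$ bounds the quantities in (D7)--(D10) by $M$ times
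$$x^\delta\int_x^\oo t^{-1-\delta}dt,\qquad x^{-\delta}\int_0^xt^{\delta-1}dt,\qquad p^\delta\sum_{k\ge p}k^{-1-\delta},\qquad p^{-\delta}\sum_{k=1}^pk^{\delta-1},$$
respectively, and none of these exceeds $1+1/\delta$.

For the converses we exhibit the descents required in Lemma~\ref{lem}. Under (D4) they are the intervals $[x,Kx]$, and under (D6) the intervals $[p,kp]$. Suppose that one of (D7)--(D10) holds with bound $C$, and fix $L$ with $\frac12\log L>C$. If $x$ is not the left end of an $(L,\frac12)$-descent, then $f(t)/f(x)>\frac12$ on $[x,Lx]$, so the integral in (D7) exceeds $C$. If $x\ge Lb$ is not the right end of one, then $f(x)/f(t)>\frac12$ on $[x/L,x]$, so the integral in (D8) exceeds $C$. The same two observations, for descents with integer ends, apply to (D9) and (D10) when $p$ is large, because $\sum_{p\le k\le Lp}1/k$ and $\sum_{p/L\le k\le p}1/k$ tend to $\log L$.
\end{proof}

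\subsection{Main theorems}

From now on $\sigma:[0,\oo)\to[0,\oo)$ is nondecreasing and tends to infinity, and $a\ge0$ is such that $\sigma>0$ on $[a,\oo)$. We call $b$ \emph{admissible} if $b\ge a$ and $b>0$. A condition containing $C$ is understood to hold for some constant $C>0$. The conditions are numbered as in \cite{JSS}.

\begin{theorem}[{\cite[Th.~2.11]{JSS}}]\label{th:alpha}
For $\alpha>0$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\displaystyle I_\sigma(y):=\int_1^\oo\frac{\sigma(yt)}{t^{1+\alpha}}\,dt\le C\sigma(y)+C$ for $y>0$,
\item some nondecreasing $\kappa:[0,\oo)\to[0,\oo)$ with $\kappa\sim\sigma$ and $\kappa(0)=\sigma(0)/\alpha^2$ satisfies (i) and makes $t\mapsto\kappa(t^{1/\alpha})$ concave,
\item $\displaystyle\lim_{\ep\to0}\limsup_{t\to\oo}\ep^\alpha\sigma(t)/\sigma(\ep t)=0$,
\item $\sigma^{\up}(K)<K^\alpha$ for some $K>1$,
\item $\gamma(\sigma)>1/\alpha$,
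\item $\alpha(\sigma)<\alpha$,
\item for some $\gamma\in(0,\alpha)$, $\sigma(t)/t^\gamma$ is almost decreasing on $[b,\oo)$ for each admissible $b$,
\item $\displaystyle\int_a^y\frac{t^{\alpha-1}}{\sigma(t)}\,dt\le C\frac{y^\alpha}{\sigma(y)}$ for $y\ge a$,
\item $\displaystyle\sum_{k=\lceil a\rceil+1}^p\frac{k^{\alpha-1}}{\sigma(k)}\le C\frac{p^\alpha}{\sigma(p)}$ for $p\ge\lceil a\rceil+1$,
\item for each $\theta\in(0,1)$ there is $k\ge2$ with $\sigma(kp)\le\theta k^\alpha\sigma(p)$ for all $p\ge\lceil a\rceil+1$,
\item $\limsup_{p\to\oo}\sigma(kp)/\sigma(p)<k^\alpha$ for some $k\ge2$,
\item $\displaystyle\sum_{k=p}^\oo\frac{\sigma(k)}{k^{1+\alpha}}\le C\frac{\sigma(p)}{p^\alpha}$ for $p\ge\max(1,\lceil a\rceil)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop} to $f(t)=\sigma(t)/t^\alpha$. We may use a different admissible $b$ for each condition, and we take the lower limit appearing in it, if there is one. With $\lambda=1/\ep$ in (iii) and $\delta=\alpha-\gamma$ in (vii), each entry in the first row below is the entry under it, written out:
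$$\begin{array}{c|c|c|c|c|c|c|c|c}
\text{(iii)}&\text{(iv)}&\text{(vi)}&\text{(vii)}&\text{(viii), }a>0&\text{(ix)}&\text{(x)}&\text{(xi)}&\text{(xii)}\\ \hline
\text{(D3)}&\text{(D4)}&\text{(D2)}&\text{(D1)}&\text{(D8)}&\text{(D10)}&\text{(D5)}&\text{(D6)}&\text{(D9)}
\end{array}$$
Four points remain.

\smallskip
(v) $\Leftrightarrow$ (iv) Putting $\Lambda=K^\gamma$, condition (v) says that $\sigma^{\up}(\Lambda)<\Lambda^{1/\gamma}$ for some $\Lambda>1$ and some $\gamma>1/\alpha$. This is equivalent to (iv), as the inequality there is strict.

\smallskip
(viii) $\Leftrightarrow$ (D8) for $a=0$, with $b=1$. For $y\le1$, (viii) always holds with $C=\sigma(1)/(\alpha\sigma(0))$. For $y\ge1$, it adds to the quantity in (D8) the term $f(y)\int_0^1t^{\alpha-1}\sigma(t)^{-1}dt$, which is nonnegative, and bounded under (D1).

\smallskip
(i) $\Leftrightarrow$ (D7) After a change of variable, (D7) reads $I_\sigma\le C\sigma$ on $[b,\oo)$. This follows from (i) because $\sigma\ge\sigma(b)>0$ there. It implies (i) because $I_\sigma\le I_\sigma(b)$ on $(0,b]$.

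\smallskip
(i) $\Leftrightarrow$ (ii) If $\sigma\le C\kappa+C$, then $I_\sigma\le CI_\kappa+C/\alpha$. Hence (i) is invariant under $\sim$, and (ii) implies (i). Conversely, assume (i) and put $\kappa:=I_\sigma/\alpha$ on $[0,\oo)$. It is nondecreasing, and $\kappa\ge\sigma/\alpha^2$ with equality at $0$. By (i) we have $\kappa\sim\sigma$, so $\kappa$ satisfies (i) too. Let $c(s):=\inf\{t\ge0:\sigma(t)>s\}$. Writing $\sigma=\int_0^\oo\mathbf 1_{\{\sigma>s\}}\,ds$ and exchanging the integrals, we find for $u>0$ that
$$\alpha^2\kappa(u^{1/\alpha})=\int_0^\oo\int_{\max(1,\,c(s)u^{-1/\alpha})}^\oo\frac{\alpha\,dt}{t^{1+\alpha}}\,ds=\int_0^\oo\min\Big(1,\frac u{c(s)^\alpha}\Big)\,ds,$$
where $u/0=\oo$. The last integrand is concave in $u$. So $\kappa(u^{1/\alpha})$ is concave on $(0,\oo)$ and, being nondecreasing, also on $[0,\oo)$.
\end{proof}

\begin{remark}
The use of $I_\sigma$ as a concave regularization, for continuous weights and $\alpha=1$, comes from \cite[Prop.~1.3]{MT}. In \cite{JSS} the transform is applied twice, which makes differentiation possible when $\sigma$ has jumps; see also \cite[Remark~2.3]{Sch}. The last formula shows that one application is always enough.
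\end{remark}

For the lower index we only have to turn the quotient upside down.

\begin{theorem}[{\cite[Th.~2.16]{JSS}}]\label{th:beta}
Choose $a$ so that, in addition, $\sigma(x)=0$ for $0\le x\le\lceil a\rceil-1$. For $\beta\ge0$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\displaystyle\int_1^y\frac{\sigma(t)}{t^{1+\beta}}\,dt\le C\frac{\sigma(y)}{y^\beta}$ for $y\ge1$,
\item $\displaystyle\lim_{\lambda\to\oo}\liminf_{t\to\oo}\sigma(\lambda t)/(\lambda^\beta\sigma(t))=\oo$,
\item $\liminf_{t\to\oo}\sigma(Kt)/\sigma(t)>K^\beta$ for some $K>1$,
\item $\beta(\sigma)>\beta$,
\item for some $\gamma>\beta$, $\sigma(t)/t^\gamma$ is almost increasing on $[b,\oo)$ for each admissible $b$,
\item for each admissible $b$ there is $C$ with $\displaystyle\int_y^\oo\frac{t^{\beta-1}}{\sigma(t)}\,dt\le C\frac{y^\beta}{\sigma(y)}$ for $y\ge b$,
\item $\displaystyle\sum_{k=p}^\oo\frac{k^{\beta-1}}{\sigma(k)}\le C\frac{p^\beta}{\sigma(p)}$ for $p\ge\max(1,\lceil a\rceil)$,
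\item for each $\theta\in(0,1)$ there is $k\ge2$ with $\sigma(p)\le\theta k^{-\beta}\sigma(kp)$ for all $p\in\N$,
\item $\liminf_{p\to\oo}\sigma(kp)/\sigma(p)>k^\beta$ for some $k\ge2$,
\item $\displaystyle\sum_{k=1}^p\frac{\sigma(k)}{k^{1+\beta}}\le C\frac{\sigma(p)}{p^\beta}$ for $p\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop} to $f(t)=t^\beta/\sigma(t)$, for which $\alpha(f)=\beta-\beta(\sigma)$. Except in (v) and (vi), take $b=\max(1,\lceil a\rceil)$. Since $\sigma$ vanishes at the positive integers below $b$, these play no role in (viii) and (x). The correspondence is now
$$\begin{array}{c|c|c|c|c|c|c|c|c}
\text{(ii)}&\text{(iii)}&\text{(iv)}&\text{(v)}&\text{(vi)}&\text{(vii)}&\text{(viii)}&\text{(ix)}&\text{(x)}\\ \hline
\text{(D3)}&\text{(D4)}&\text{(D2)}&\text{(D1)}&\text{(D7)}&\text{(D9)}&\text{(D5)}&\text{(D6)}&\text{(D10)}
\end{array}$$
Finally, (i) is equivalent to (D8). For $1\le y\le b$ it holds with any $C\ge b^\beta\log b$, by monotonicity. For $y\ge b$, it adds to the quantity in (D8) the term $f(y)\int_1^b\sigma(t)t^{-1-\beta}dt$, which is nonnegative, and bounded under (D1).
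\end{proof}

\begin{remark}
In Theorem~\ref{th:beta}.(ii) one may restrict $\lambda$ to the integers, since the resulting condition lies between (D3) and (D4). Lemma~\ref{lem} also adds an entry to both lists. For $f$ as in \eqref{eq:f},
$$\alpha(f)<0\quad\Longleftrightarrow\quad\limsup_{x\to\oo}\ \inf_{1\le\lambda\le L}\frac{f(\lambda x)}{f(x)}<1\ \text{ for some $L>1$},$$
with an infimum where the definition of the index has a supremum.
\end{remark}

\section{Weight sequences and power decay}

\subsection{Quotients and growth indices}

Let $\M=(M_p)_{p\in\N_0}$ be a \emph{weight sequence}: its terms are positive, $M_0=1$, and the quotients $m_p:=M_{p+1}/M_p$ form a nondecreasing sequence $\m$ tending to infinity. We write $\h\simeq\m$ if $h_p/m_p$ stays between two positive constants. The index $\gamma(\M)$ is the supremum of the $\gamma\in\R$ such that $((p+1)^{-\gamma}h_p)_{p\in\N_0}$ is nondecreasing for some $\h\simeq\m$.

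For $j=0,1$ and $t\ge1$ put $\sigma_j(t):=m_{\lfloor t\rfloor-j}$. By definition, $\alpha(\m)$ and $\beta(\m)$ are the indices of $\sigma_1$. Almost monotonicity is unaffected by factors lying between two positive constants, or by adding a first term to a sequence. Hence, for either $j$, the function $\sigma_j(t)/t^\gamma$ is almost increasing, respectively almost decreasing, exactly when $(m_p/p^\gamma)_{p\in\N}$ is.

\subsection{Main theorems}

\begin{theorem}[{\cite[Th.~3.11]{JSS}}]
For a weight sequence $\M$ and $\beta\ge0$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\sum_{k\ge p}(k+1)^{\beta-1}/m_k\le C(p+1)^\beta/m_p$ for $p\in\N_0$,
\item $(m_p/p^{\beta+\ep})_{p\in\N}$ is almost increasing for some $\ep>0$,
\item some $\h\simeq\m$ has $((p+1)^{-\beta}h_p)_{p\in\N_0}$ nondecreasing and $\inf_{p\ge1}h_{2p}/h_p>2^\beta$,
\item $\lim_{k\to\oo}\liminf_{p\to\oo}m_{kp}/(k^\beta m_p)=\oo$,
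\item $\liminf_{p\to\oo}m_{kp}/m_p>k^\beta$ for some $k\ge2$,
\item for each $\theta\in(0,1)$ there is $k\ge2$ with $m_p\le\theta k^{-\beta}m_{kp}$ for all $p\in\N$,
\item $\beta(\m)>\beta$,
\item $\gamma(\M)>\beta$,
\item $\sum_{k=0}^pm_k/(k+1)^{1+\beta}\le Cm_p/(p+1)^\beta$ for $p\in\N_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b=1$ and $f_j(t)=t^\beta/\sigma_j(t)$, so that (ii) is (D1) for either $j$. Conditions (i), (vii), (ix) are (D9), (D2), (D10) for $f_1$, and (v), (vi) are (D6), (D5) for $f_0$. Clearly (viii) $\Rightarrow$ (ii) $\Rightarrow$ (iv) $\Rightarrow$ (v), and (iii) gives (v) with $k$ a large power of $2$. Under (ii), put
$$h_p:=p^{\beta+\ep}\inf_{q\ge p}\frac{m_q}{q^{\beta+\ep}}\quad(p\in\N),\qquad h_0:=2^{-\beta-\ep}h_1.$$
Then $\h\simeq\m$, the sequence $(p+1)^{-\beta-\ep}h_p$ is nondecreasing, and $h_{2p}\ge2^{\beta+\ep}h_p$ for $p\ge1$. This gives (iii) and (viii).
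\end{proof}

\begin{theorem}[{\cite[Th.~3.16]{JSS}}]
For a weight sequence $\M$ and $\alpha>0$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\sum_{k=0}^p(k+1)^{\alpha-1}/m_k\le C(p+1)^\alpha/m_p$ for $p\in\N_0$,
\item $(m_p/p^{\alpha-\ep})_{p\in\N}$ is almost decreasing for some $\ep\in(0,\alpha)$,
\item some $\h\simeq\m$ has $((p+1)^{-\alpha}h_p)_{p\in\N_0}$ nonincreasing and $\sup_{p\ge1}h_{2p}/h_p<2^\alpha$,
\item $\lim_{k\to\oo}\limsup_{p\to\oo}m_{kp}/(k^\alpha m_p)=0$,
\item $\limsup_{p\to\oo}m_{kp}/m_p<k^\alpha$ for some $k\ge2$,
\item for each $\theta\in(0,1)$ there is $k\ge2$ with $m_{kp}\le\theta k^\alpha m_p$ for all $p\in\N$,
\item $\alpha(\m)<\alpha$,
\item $\sum_{k\ge p+1}m_k/(k+1)^{1+\alpha}\le Cm_p/(p+1)^\alpha$ for $p\in\N_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b=1$ and $f_j(t)=\sigma_j(t)/t^\alpha$, so that (ii) is again (D1) for either $j$. Conditions (i), (vii), (viii) are (D10), (D2), (D9) for $f_1$, except that (viii) omits the first term in (D9), which is at most $1$. Conditions (v), (vi) are (D6), (D5) for $f_0$. As before, (ii) $\Rightarrow$ (iv) $\Rightarrow$ (v) and (iii) $\Rightarrow$ (v). Under (ii), the sequence
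$$h_p:=(p+1)^{\alpha-\ep}\sup_{q\ge p}\frac{m_q}{(q+1)^{\alpha-\ep}},\qquad p\in\N_0,$$
satisfies $\h\simeq\m$, and $(p+1)^{\ep-\alpha}h_p$ is nonincreasing. Hence $h_{2p}\le2^{\alpha-\ep}h_p$, and (iii) holds.
\end{proof}

\begin{remark}
The sequences $\h$ in these two proofs are the usual monotone envelopes, which serve the same purpose in \cite{JSS}.
\end{remark}

\end{document}
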